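\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Xr}{X_{\rm reg}}
\newcommand{\oN}{\overline N}
\newcommand{\uN}{\underline N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Commutators with negative powers of the Laplacian]{Commutators with negative powers of the Laplacian: the endpoint in dimension one\\ and the full Schatten scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the commutators $[(-\Delta)^{\frac\epsilon2},M_f]$ on $\R^d$ with $\epsilon<0$. For $d=1$ we characterize membership in the critical weak Schatten class $\Lc_{\frac1{1-\epsilon},\infty}$, a case left open by Frank, Sukochev and Zanin, and we determine exactly for which $f$ the Weyl formula for the singular values holds. In every dimension we also characterize boundedness, compactness and membership in each Schatten--Lorentz ideal $\Lc_{q,s}$, $0<q<\infty$, $0<s\le\infty$.
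\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivations}

The subject of this paper is the operator
$$
C_f:=[(-\Delta)^{\frac\epsilon2},M_f]\qquad\text{in}\ L_2(\R^d),
$$
where $-d<\epsilon<0$ and $M_f$ denotes multiplication by $f\in L_{1,\rm loc}(\R^d)$. The smoother $f$ is, the faster the singular values $\mu(t,C_f)$ decay, until the critical exponent $p=\frac d{1-\epsilon}$ is reached. Frank, Sukochev and Zanin \cite[Theorem 1.2]{FSZ} described what happens at this exponent. If $d\ge2$ and $-\frac d2<\epsilon<0$, then $C_f\in\Lc_{p,\infty}$ if and only if $\nabla f\in L_p$, and in that case
\begin{equation}\label{eq:weyl}
\lim_{t\to\infty}t^{\frac1p}\mu(t,C_f)=\kappa_{d,\epsilon}\|\nabla f\|_p
\end{equation}
with an explicit $\kappa_{d,\epsilon}>0$. They proved the same for $0<\epsilon<1$ and all $d\geq1$.

For negative $\epsilon$ they pointed out two gaps. The first is the case $d=1$, where $p<1$. They expected \eqref{eq:weyl} to persist for $f\in C_c^\infty(\R)$, suspected that $f'\in L_p$ is not the right condition, and left the problem open. The second is that no criterion was known, in any dimension, for boundedness, for compactness, or for membership in $\Lc_q$ with $q\ge d/|\epsilon|$. We close both gaps.

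\subsection{Main results}

Throughout, $\alpha:=-\epsilon$. The constants in $\lesssim$ and $\approx$ depend only on $d$, $\epsilon$ and the exponents of the ideal, unless the context indicates otherwise.

Let first $d=1$ and $p=\frac1{1+\alpha}$. Put
$$
\Gamma f(x,y):=|x-y|^{\alpha}(f(x)-f(y)),\qquad d\nu:=\frac{dx\,dy}{|x-y|^2},
$$
and let $X$ be the space of $f\in L_{1,\rm loc}(\R)$, modulo constants, for which
$$
\|f\|_X:=\sup_{\lambda>0}\lambda\,\nu(\{|\Gamma f|>\lambda\})^{\frac1p}<\infty .
$$
Let $\Xr$ be the closure of $C_c^\infty(\R)$ in $X$. We say that $f$ has the \emph{derivative in measure} $f'$ if $\partial_\tau f:=(f(\cdot+\tau)-f)/\tau\to f'$ locally in measure as $\tau\to0$. This is so whenever $f$ is differentiable almost everywhere.

\begin{thm}\label{endpoint}
Let $d=1$, $-\frac12<\epsilon<0$, $p=\frac1{1-\epsilon}$ and $\kappa:=\kappa_{1,\epsilon}=|\epsilon|\pi^{\epsilon-1}$.
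\begin{enumerate}[{\rm (i)}]
\item For $f\in L_{1,\rm loc}(\R)$, we have $C_f\in\Lc_{p,\infty}$ if and only if $f\in X$. Moreover, $\|C_f\|_{p,\infty}\approx\|f\|_X$.
\item If $f\in X$ has a derivative in measure, then $f'\in L_p(\R)$ and
\begin{align*}
\liminf_{t\to\infty}t\,\mu(t,C_f)^p-\kappa^p\|f'\|_p^p&\ge0,\\
\limsup_{t\to\infty}t\,\mu(t,C_f)^p-\kappa^p\|f'\|_p^p&\approx\inf_{g\in\Xr}\|f-g\|_X^p .
\end{align*}
\item A function $f\in X$ has a derivative in measure and satisfies
$$
\lim_{t\to\infty}t^{\frac1p}\mu(t,C_f)=\kappa\|f'\|_p
$$
if and only if $f\in\Xr$. All compactly supported functions of bounded variation belong to $\Xr$. There is a compactly supported $f\in X$ with $f'=0$ almost everywhere for which the limit does not exist.
\end{enumerate}
\end{thm}

Part (i) is a special case of our second theorem. Let $\Dc$ be the set of half-open dyadic cubes in $\R^d$. For $Q\in\Dc$ with side $\ell(Q)$, let $f_Q$ be the mean of $f$ over the concentric cube $3Q$, and put
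$$
a_Q=a_Q(f):=\ell(Q)^{\alpha-\frac d2}\|f-f_Q\|_{L_2(3Q)}\in[0,\infty].
$$
If $d=1$ and $J\in\Dc$ has left and right halves $J_-$ and $J_+$, put $h_J:=|J|^{-\alpha}(\one_{J_+}-\one_{J_-})$.

\begin{thm}\label{scale}
Let $d\ge1$, $-\frac d2<\epsilon<0$, $0<q<\infty$, $0<s\le\infty$ and $f\in L_{1,\rm loc}(\R^d)$.
\begin{enumerate}[{\rm (i)}]
\item $C_f\in\Lc_{q,s}$ if and only if $a(f)\in\ell_{q,s}(\Dc)$, and $\|C_f\|_{q,s}\approx\|a(f)\|_{q,s}$.
\item If $d=1$ and $q<2$, then $\|a(f)\|_{q,s}\approx\|\Gamma f\|_{L_{q,s}(\nu)}$.
\item If $d=1$ and $q<1$, then $C_f\in\Lc_{q,s}$ if and only if $f={\rm const}+\sum_Jc_Jh_J$ with $c\in\ell_{q,s}(\Dc)$. In this case $\|C_f\|_{q,s}\approx\|c\|_{q,s}$.
\end{enumerate}
\end{thm}

The third theorem treats the upper end of the scale and the remaining values of $\epsilon$.

\begin{thm}\label{bounded}
Let $d\ge1$ and $f\in L_{1,\rm loc}(\R^d)$.
\begin{enumerate}[{\rm (i)}]
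\item If $-\frac d2<\epsilon<0$, then $C_f$ is bounded if and only if $M_{f-c}(-\Delta)^{\frac\epsilon2}$ is bounded for some constant $c$. The two operator norms are comparable.
\item The equivalence in {\rm (i)} also holds with `compact' in place of `bounded'.
\item If $-d<\epsilon\le-\frac d2$, then $C_f$ is bounded only if $f$ is constant.
\end{enumerate}
\end{thm}

The condition in (i) is the classical trace inequality for the measure $|f-c|^2dx$. It can be expressed through capacities \cite[Chapter 7]{AH} or by testing on cubes \cite{KS}.

\subsection{Comparison with known results}

\subsubsection*{The critical exponent}
For $p>1$, Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} showed that $\nabla f\in L_p(\R^d)$ if and only if $|x-y|^{\frac dp-1}(f(x)-f(y))$ lies in weak $L_p$ for the measure $|x-y|^{-2d}dx\,dy$. The space $X$ is defined by this very condition, with $p<1$. By \cite{FSZ} and Theorem \ref{endpoint}, the condition therefore characterizes $C_f\in\Lc_{\frac d{1-\epsilon},\infty}$ for all $d\ge1$ and all nonzero $\epsilon\in(-\frac d2,1)$.

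Both expectations in \cite{FSZ} are confirmed. The Weyl formula holds on $C_c^\infty(\R)$, as the theory of weakly polar kernels \cite{BS70} suggests. On the other hand, if $f'\in C_c^\infty(\R)$ and $\int f'\ne0$, then $a(f)$ is unbounded, and so is $C_f$ by Lemma \ref{median}. Part (ii) of Theorem \ref{endpoint} describes an effect absent for $d\geq2$: a function with vanishing derivative can contribute to the leading order.

The recent extensions of \cite{FSZ} that we know of do not reach this case. Frank \cite{Fr} bounds general commutators $[M_f,b(-i\nabla)]$ in $\Lc_{p,\infty}$ in terms of $\nabla f$ and $\nabla b$ for $p>\max\{1,\frac{2d}{d+2}\}$, and shows that these general bounds fail for $p\le1$. The results on quantum Euclidean spaces in \cite{PWZ} assume $d\ge2$. The rough asymptotics for singular integrals in \cite{Hy} have a critical exponent larger than one.

\subsubsection*{Other exponents}
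Janson and Peetre \cite{JP} characterized $C_f\in\Lc_q$ by a Besov condition for $q\ge1$ and $\frac d{1-\epsilon}<q<\frac d{|\epsilon|}$; see Peng \cite{Pg} for paracommutators with $q<1$. Hyt\"onen and Wu \cite{HW} gave a real-variable treatment on spaces of homogeneous type, based on fractional oscillation norms and medians. The new ranges in Theorem \ref{scale} are $q\ge\frac d{|\epsilon|}$ in all dimensions and $q\le\frac1{1-\epsilon}$ for $d=1$.

For $d\geq2$ only constants survive below the critical exponent. For $d=1$ there is no such cut-off: for all $0<q<2$,
$$
\|C_f\|_q^q\approx\iint_{\R^2}\frac{|f(x)-f(y)|^q}{|x-y|^{2+\epsilon q}}\,dx\,dy,
$$
and this is finite for compactly supported step functions. The result resembles the theorem of Peller and Semmes on Hankel operators (see \cite{Pe}), except that first differences are needed for every $q$.

\subsubsection*{Boundedness}
Theorem \ref{bounded} (iii) was proved for compactly supported $f$ in \cite[Lemma 3.3]{FSZ}. Part (i) is akin to the criteria of Maz'ya and Verbitsky \cite{MV} for form boundedness of differential operators.

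\subsection{Outline of the paper}

Section \ref{sec:nwo} gives the upper bound in Theorem \ref{scale} (i) and the lower bound for $q>1$. We follow the method of nearly weakly orthogonal sequences of Rochberg and Semmes \cite{RS}. To reach all $q<\infty$, we replace their higher integrability condition by an $L_2$ condition of Morrey type.

For $q\le1$ duality is unavailable. In Section \ref{sec:small} we instead test $C_f$ on wave packets placed at local maxima of its Berezin transform, and compare the trace and Hilbert--Schmidt norms of the resulting matrix. The function space equivalences proved there are of a kind familiar from nonlinear approximation \cite{BS67,DV}.

In Section \ref{sec:weyl} we write $f=g+u$ with $g\in\Xr$ and $u'=0$, a splitting reminiscent of Peetre's work \cite{Pt} on Sobolev spaces with $p<1$. We show that $C_g$ and $C_u$ are asymptotically orthogonal in the sense of Pushnitski and Yafaev \cite{PY}. Section \ref{sec:bdd} proves Theorem \ref{bounded}.

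\section{Preliminaries}

\subsection{Operator ideals}
Let $n(\lambda,T)$ be the number of singular values of $T$ exceeding $\lambda$. For a sequence or function $b$, let $n(\lambda,b)$ be the measure of $\{|b|>\lambda\}$. In all these cases the Lorentz quasi-norm satisfies
$$
\|T\|_{q,s}\approx\big\|(2^jn(2^j,T)^{1/q})_{j\in\mathbb Z}\big\|_{\ell_s}.
$$
Summing geometric series, we see that for $0<q<r$ and fixed $c>0$,
\begin{equation}\label{eq:hardy}
\begin{gathered}
n(\lambda,b)\lesssim\sum_{k\ge0}\big(n(c2^k\lambda,T)+2^{-kr}n(c2^{-k}\lambda,T)\big)\ \text{ for all }\lambda>0\\
\text{implies}\quad\|b\|_{q,s}\lesssim\|T\|_{q,s}.
\end{gathered}
\end{equation}

We use the following standard facts; see \cite{BL}, \cite[Chapter 11]{BSbook} and, for \eqref{eq:pconvex}, \cite{STW}. For $q\le1$, the functional $\|\cdot\|_q^q$ is subadditive. For $0<q_0<q<q_1<\infty$, the spaces $\ell_{q,s}$ and $\Lc_{q,s}$ arise by real interpolation between the exponents $q_0$ and $q_1$; for sequences this also applies to sublinear maps. For $p<1$,
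\begin{equation}\label{eq:pconvex}
\Big\|\sum_jb_j\Big\|_{\ell_{p,\infty}}^p\lesssim\sum_j\|b_j\|^p_{\ell_{p,\infty}} .
\end{equation}
Finally, put
$$
\oN(T):=\limsup_{\lambda\to0}\lambda^pn(\lambda,T)=\limsup_{t\to\infty}t\,\mu(t,T)^p,
$$
and define $\uN(T)$ likewise with $\liminf$. The operators in $\Lc_{p,\infty}$ with $\oN=0$ form a closed ideal $(\Lc_{p,\infty})_0$. Both $\oN$ and $\uN$ are continuous on $\Lc_{p,\infty}$ and unchanged by perturbations from $(\Lc_{p,\infty})_0$.

\subsection{The commutator}
The operator $I:=(-\Delta)^{-\frac\alpha2}$ has kernel $\gamma|x-y|^{\alpha-d}$ with $\gamma>0$. As in \cite{FSZ}, $C_f$ is defined by the form
$$
\langle C_f\phi,\psi\rangle=\gamma\iint(f(y)-f(x))|x-y|^{\alpha-d}\phi(y)\overline{\psi(x)}\,dx\,dy
$$
on $C_c^\infty(\R^d)$. If $C_f$ is bounded, this formula extends by dominated convergence to bounded, compactly supported $\phi,\psi$. Since $C_f^*=-C_{\bar f}$, we may treat the real and imaginary parts of $f$ separately. For $\alpha<\frac d2$, the Hardy--Littlewood--Sobolev inequality gives $\|M_fI\|_\infty\lesssim\|f\|_{d/\alpha}$.

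The next lemma is an instance of the median method; compare \cite{HW}.

\begin{lem}\label{median}
Let $0<\alpha<d$, let $f$ be real and let $C_f$ be bounded. Let $Q\in\Dc$ and let $m$ be a median of $f$ on $3Q$. Then $f\in L_2(3Q)$. If $a_Q>0$, there are $\phi_Q,\psi_Q$ vanishing outside $3Q$ such that
$$
|\phi_Q|\le|Q|^{-\frac12},\qquad|\psi_Q|\le\frac{|f-m|}{\|f-m\|_{L_2(3Q)}},\qquad|\langle C_f\phi_Q,\psi_Q\rangle|\gtrsim a_Q .
$$
In particular, $a_Q\lesssim\|C_f\|_\infty$.
\end{lem}

\begin{proof}
Let $\phi^\pm$ be $|Q|^{-\frac12}$ times the indicator of $3Q\cap\{\pm(f-m)\le0\}$, a set of measure at least $\frac12|3Q|$. On the rest of $3Q$ we have $\mp C_f\phi^\pm\gtrsim\ell(Q)^{\alpha-\frac d2}(f-m)_\pm$. Hence $f\in L_2(3Q)$. Choose the sign for which $\|(f-m)_\pm\|_{L_2(3Q)}$ is larger, and take $\phi_Q=\phi^\pm$ and $\psi_Q=(f-m)_\pm\one_{3Q}/\|f-m\|_{L_2(3Q)}$.
\end{proof}

\subsection{Peaks of a sequence}
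Let $0<\alpha<\frac d2$ and $\eta:=\frac12(\frac d2-\alpha)$. Given the exponent $q$, fix $\beta>d/q$. With $x_Q$ denoting the center of $Q$, put
$$
w(Q,P):=\Big(\frac{\ell(P)}{\ell(Q)}\Big)^\eta\Big(1+\frac{|x_P-x_Q|}{\ell(Q)}\Big)^{-\beta}\quad\text{if}\ \ell(P)\le\ell(Q),
$$
and $w(Q,P):=0$ otherwise. Note that $w(Q,P)w(P,R)\le w(Q,R)$. For a sequence $b$ on $\Dc$ let
$$
\tilde b_Q:=\sup_Pw(Q,P)|b_P|\ \ge\ |b_Q| .
$$
We call $Q$ a \emph{peak} of $b$ if $\tilde b_Q=|b_Q|$. Let $b^\sharp$ equal $|b|$ at the peaks and $0$ elsewhere.

\begin{lem}\label{peaks}
The sublinear map $b\mapsto\tilde b$ is bounded on $\ell_{r,s}$ for $d/\beta<r<\infty$. If $b$ is bounded, then $\tilde b=\widetilde{b^\sharp}$.
\end{lem}

\begin{proof}
Since $\sum_Qw(Q,P)^r\lesssim1$, the map is bounded on $\ell_r$, and we interpolate. Now let $b$ be bounded and $\tilde b_Q>0$. As $w(Q,\cdot)$ exceeds any positive level only finitely often, the supremum is attained at some $P$. For every $R$,
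$$
w(Q,P)w(P,R)|b_R|\le w(Q,R)|b_R|\le w(Q,P)|b_P|,
$$
so $P$ is a peak.
\end{proof}

\section{The upper bound, and the lower bound for $q>1$}\label{sec:nwo}

In this section $d\geq1$ and $0<\alpha<\frac d2$. Call a family $(e_Q)_{Q\in\Dc}$ \emph{admissible} if $e_Q$ vanishes outside $3Q$ and
$$
\|e_Q\|_{L_2(3P)}\lesssim(\ell(P)/\ell(Q))^\eta\qquad\text{whenever}\ \ell(P)\le\ell(Q).
$$
For instance, this holds if $|e_Q|\le|Q|^{-\frac12}\one_{3Q}$.

\begin{prop}\label{nwo}
Let $(e_Q)$ and $(e'_Q)$ be admissible. Then
\begin{align}
\Big\|\sum_Qb_Q\langle\cdot,e_Q\rangle e'_Q\Big\|_{q,s}&\lesssim\|b\|_{q,s},&&0<q<\infty,\label{eq:synth}\\
\big\|(\langle Te_Q,e'_Q\rangle)_Q\big\|_{q,s}&\lesssim\|T\|_{q,s},&&1<q<\infty.\label{eq:anal}
\end{align}
\end{prop}

\begin{proof}
By interpolation we may take $s=q$, and then \eqref{eq:anal} is dual to \eqref{eq:synth}. For $q\le1$, \eqref{eq:synth} follows from the subadditivity of $\|\cdot\|_q^q$.

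Let $q>1$ and let $b\ge0$ be finitely supported. Define $U:\ell_2(\Dc)\to L_2(\R^d)$ by $U\delta_Q=b_Q^{1/2}e_Q$. By H\"older's inequality for Schatten norms, it suffices to show that $\|U^*U\|_q\lesssim\|b\|_q$. Write $U^*U=G_0+\sum_{k\ge1}(G_k+G_k^*)$, where $G_k$ retains the entries $(b_Pb_Q)^{1/2}\langle e_Q,e_P\rangle$ with $\ell(P)=2^{-k}\ell(Q)$.

Split $\Dc$ into $7^d$ classes so that distinct cubes of equal size in one class have centers at least $7$ side lengths apart in the maximum norm. The columns of $G_k$ indexed by one class have disjoint supports. Thus the singular values of this part of $G_k$ are the norms $\sigma_Q$ of its columns.

Put $v_{PQ}:=\|e_Q\|^2_{L_2(3P)}$, and let $P$ run over the cubes of side $2^{-k}\ell(Q)$ with $3P\cap3Q\ne\emptyset$. Then $\sum_Pv_{PQ}\lesssim1$ and $v_{PQ}\lesssim2^{-2k\eta}$. By H\"older's inequality,
$$
\sigma_Q^q\lesssim b_Q^{q/2}\Big(\sum_Pb_Pv_{PQ}\Big)^{q/2}\lesssim2^{-k\eta}\,b_Q^{q/2}\Big(\sum_Pb_P^q\Big)^{1/2}.
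$$
Summing over $Q$ with the Cauchy--Schwarz inequality gives $\|G_k\|_q^q\lesssim2^{-k\eta}\|b\|_q^q$. It remains to sum over $k$.
\end{proof}

\begin{lem}\label{morrey}
Suppose that $a=a(f)$ is bounded. If $\ell(P)=2^{-k}\ell(Q)$ with $k\ge0$ and $3P\cap3Q\ne\emptyset$, then
$$
\ell(Q)^{\alpha-\frac d2}\|f-f_Q\|_{L_2(3P)}\lesssim2^{-k\eta}\,\tilde a_Q .
$$
\end{lem}

\begin{proof}
Let $P=P_0\subset\dots\subset P_k$ be the successive dyadic ancestors of $P$. Then $a_{P_j}\lesssim2^{k\eta}\tilde a_Q$ for all $j$. Moreover,
$$
|f_{P_j}-f_{P_{j+1}}|\lesssim\ell(P_j)^{-\alpha}a_{P_{j+1}},\qquad|f_{P_k}-f_Q|\lesssim\ell(Q)^{-\alpha}(a_{P_k}+a_Q),
$$
the latter because $3P_k\cap3Q$ contains a cube of side $\ell(Q)$. Hence $|f_P-f_Q|\lesssim\ell(P)^{-\alpha}2^{k\eta}\tilde a_Q$, and so $\|f-f_Q\|_{L_2(3P)}\lesssim\ell(P)^{\frac d2-\alpha}2^{k\eta}\tilde a_Q$. Now recall that $\frac d2-\alpha=2\eta$.
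\end{proof}

\begin{prop}\label{upper}
We have $\|C_f\|_{q,s}\lesssim\|a(f)\|_{q,s}$ for $0<q<\infty$. The reverse inequality holds for $1<q<\infty$.
\end{prop}

\begin{proof}
Choose $\chi\in C_c^\infty(\{0<|z|<1\})$ with $\sum_{j\in\mathbb Z}\chi(2^jz)=1$ for $z\ne0$. On $[-2,2]^d$ expand $\gamma\chi(z)|z|^{\alpha-d}=\sum_{m\in\mathbb Z^d}\gamma_me^{i\pi m\cdot z/2}$, with rapidly decaying $\gamma_m$. The kernel of $C_f$ then equals
$$
\sum_m\gamma_m\sum_Q\ell(Q)^{\alpha-d}\big((f(y)-f_Q)-(f(x)-f_Q)\big)\one_Q(x)\one_{3Q}(y)\,e^{\frac{i\pi m\cdot(x-y)}{2\ell(Q)}}.
$$
Let $a\in\ell_{q,s}$. By Lemma \ref{morrey}, the functions $\tilde a_Q^{-1}\ell(Q)^{\alpha-\frac d2}(f-f_Q)\one_{3Q}$ (read as $0$ if $\tilde a_Q=0$) form an admissible family. This remains true after multiplication by functions of modulus at most one. Thus the inner sum is a difference of two operators as in \eqref{eq:synth} with $b=\tilde a$, uniformly in $m$. The same bound for the absolute values of the terms justifies the interchange of sums and integrals in $\langle C_f\phi,\psi\rangle$. Summing over $m$ and using Lemma \ref{peaks}, we obtain the upper bound.

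Conversely, let $q>1$, let $f$ be real and let $C_f\in\Lc_{q,s}$. By Lemma \ref{median}, $a$ is bounded. If $Q$ is a peak of $a$ with $a_Q>0$, take $\phi_Q,\psi_Q$ from that lemma; otherwise let $\phi_Q=\psi_Q=0$. For the median $m$ we have
$$
\|f-m\|_{L_2(3Q)}\ge\ell(Q)^{\frac d2-\alpha}a_Q,\qquad|f_Q-m|\le|3Q|^{-\frac12}\|f-m\|_{L_2(3Q)}.
$$
Since $\tilde a_Q=a_Q$ at a peak, Lemma \ref{morrey} shows that $(\psi_Q)$ is admissible. By Lemma \ref{peaks} and \eqref{eq:anal}, $\|a\|_{q,s}\lesssim\|a^\sharp\|_{q,s}\lesssim\|C_f\|_{q,s}$.
\end{proof}

\section{Proof of Theorem \ref{scale} and Theorem \ref{endpoint} {\rm (i)}}\label{sec:small}

Let $d=1$ and $0<\alpha<\frac12$. We use the sublinear map
$$
(Sb)_J:=\sum_{k\ge0}2^{k(\alpha-\frac12)}\Big(\sum_{P\subset3J,\ |P|=2^{-k}|J|}|b_P|^2\Big)^{\frac12}.
$$
For $q\le2$, its $k$-th term has $\ell_q$ quasi-norm at most $3^{1/q}2^{k(\alpha-\frac12)}\|b\|_q$. Hence $S$ is bounded on $\ell_q$ for $q\le2$, and on $\ell_{q,s}$ for $q<2$.

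If $C_f\in\Lc_2$, then $\iint|f(x)-f(y)|^2|x-y|^{2\alpha-2}\,dx\,dy<\infty$. By the fractional Sobolev inequality \cite{Le}, we may then subtract a constant so that $f\in L_{1/\alpha}(\R)$. We always do so in this section and the next.

\begin{prop}\label{lower}
Let $d=1$ and $0<q<2$. If $C_f\in\Lc_{q,s}$, then $\|a(f)\|_{q,s}\lesssim\|C_f\|_{q,s}$. If $C_f\in\Lc_{p,\infty}$, then also $\oN(a(f))\lesssim\oN(C_f)$.
\end{prop}

\begin{proof}
Since $f\in L_{1/\alpha}$, for Schwartz functions $\phi,\psi$ we have
$$
\langle C_f\phi,\psi\rangle=\int f\,\big(\phi\,\overline{I\psi}-I\phi\,\overline\psi\big).
$$
Fix a Schwartz function $\varphi$ whose Fourier transform is positive on $(1,2)$ and zero elsewhere. Put $\varphi_{x,t}:=t^{-\frac12}\varphi((\cdot-x)/t)$ and
$$
F(x,t):=\langle C_f\varphi_{x,t},\varphi_{x,t}\rangle,\qquad b_J:=\sup_{x\in J}|F(x,|J|)|.
$$
The sequence $b$ is bounded.

\emph{Step 1: $a\lesssim S\tilde b$.} Write $\Psi_t:=t^{-1}\Psi(\cdot/t)$. Then $F(\cdot,t)=t^\alpha f*\Theta_t$, where $\Theta(-y)=(\varphi\,\overline{I\varphi}-I\varphi\,\overline\varphi)(y)$. Up to a positive factor,
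$$
\widehat\Theta(-\zeta)=\int\big(\xi^{-\alpha}-(\xi+\zeta)^{-\alpha}\big)\widehat\varphi(\xi+\zeta)\widehat\varphi(\xi)\,d\xi .
$$
So $\widehat\Theta(\zeta)/\zeta$ is smooth and does not vanish on $(-1,1)$. Consequently, every Schwartz function $\Psi$ with mean zero and spectrum in $[-\frac12,\frac12]$ equals $\Theta*G$ for a Schwartz function $G$. Then $t^\alpha f*\Psi_t=F(\cdot,t)*G_t$, and this is $\lesssim\tilde b_J$ in modulus on each $J\in\Dc$ with $|J|=t$.

Fix an even Schwartz function $\Phi$ with spectrum in $[-\frac12,\frac12]$, mean one and $\widehat\Phi$ constant on $[-\frac14,\frac14]$. Let $f_t:=f*\Phi_t$. Taking $\Psi=\Phi'$ and $\Psi=\Phi-\Phi_2$, we get
\begin{equation}\label{eq:star}
t|f_t'|+|f_t-f_{2t}|\lesssim t^{-\alpha}\,\tilde b_J\qquad\text{on}\ J,\quad t=|J|.
\end{equation}
Now $a\lesssim S\tilde b$ follows from the expansion $f=f_t+\sum_{k\ge1}(f_{2^{-k}t}-f_{2^{1-k}t})$.

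\emph{Step 2: decay off the diagonal.} Let $J$ be a peak of $b$, and let $x\in J$, $t=|J|\le t'$ and $x'\in\R$. We claim that
\begin{equation}\label{eq:off}
|\langle C_f\varphi_{x,t},\varphi_{x',t'}\rangle|+|\langle C_f\varphi_{x',t'},\varphi_{x,t}\rangle|\lesssim b_J\Big(\frac t{t'}\Big)^{\frac12-\alpha}\Big(1+\frac{|x-x'|}{t'}\Big)^{-1}.
\end{equation}
The two inner products are $\int fH$ and $-\int f\overline H$, where $H:=\varphi_{x,t}\overline{I\varphi_{x',t'}}-I\varphi_{x,t}\overline{\varphi_{x',t'}}$. Both $H$ and $\overline H$ have mean zero and spectrum in $[-2/t,2/t]$. So $f$ may be replaced by $f_{t/8}-f_{t/8}(x)$ in both integrals. Since $w(J,P)\tilde b_P\le\tilde b_J=b_J$, the bound \eqref{eq:star} at scale $t/8$ gives
$$
|f_{t/8}(y)-f_{t/8}(x)|\lesssim t^{-\alpha}b_J\,(1+|y-x|/t)^{\beta+1}.
$$
As $\varphi$ and $I\varphi$ are Schwartz functions,
$$
|H(y)|\lesssim(t')^\alpha(tt')^{-\frac12}(1+|y-x|/t)^{-\beta-3}(1+|x-x'|/t')^{-1}.
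$$
Integrating the product proves \eqref{eq:off}.

\emph{Step 3: counting peaks.} Consider $N$ distinct peaks $J$ with $\lambda<b_J\le2\lambda$. For each of them choose $z_J\in J$ with $|F(z_J,|J|)|>\lambda$, and define $V\delta_J:=\varphi_{z_J,|J|}$. Wave packets of different dyadic scales are orthogonal, and within one scale their Gram matrix decays rapidly. Thus $\|V\|_\infty\lesssim1$.

The $N\times N$ matrix $M:=V^*C_fV$ has diagonal entries of modulus larger than $\lambda$. Summing the squares in \eqref{eq:off} over the longer interval gives $\|M\|_2^2\lesssim N\lambda^2$. Since
$$
N\lambda\le\|M\|_1\le\tfrac12N\lambda+n(\tfrac\lambda2,M)^{\frac12}\|M\|_2,
$$
we conclude that $N\lesssim n(\frac\lambda2,M)\le n(c\lambda,C_f)$ for a fixed $c>0$. Therefore
\begin{equation}\label{eq:count}
n(\lambda,b^\sharp)\lesssim\sum_{k\ge0}n(c2^k\lambda,C_f).
\end{equation}
By Step 1 and Lemma \ref{peaks}, $a\lesssim S\widetilde{b^\sharp}$. The first assertion now follows from \eqref{eq:hardy}.

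For the second, \eqref{eq:count} gives $\oN(b^\sharp)\lesssim\oN(C_f)$. Write $b^\sharp=b'+b''$, with $b'$ finitely supported and $\sup_\lambda\lambda^pn(\lambda,b'')$ arbitrarily close to $\oN(b^\sharp)$. Then $S\widetilde{b'}\in\ell_r$ for some $r<p$, so $\oN(a)\lesssim\|S\widetilde{b''}\|^p_{p,\infty}\lesssim\|b''\|_{p,\infty}^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}]
(i) After Propositions \ref{upper} and \ref{lower}, only the lower bound for $d\ge2$ and $q\le1$ remains. In this case $\frac d{1-\epsilon}>1\geq q$. So if $C_f\in\Lc_{q,s}$, the theorem of \cite{FSZ} applies, the limit in \eqref{eq:weyl} vanishes, and $f$ is constant.

(ii) The sets $W_J:=\{(x,y):x\in J,\ \frac12|J|<|x-y|\le|J|\}$ partition $\R^2$ up to the diagonal. They satisfy $\nu(W_J)=2$ and $\int_{W_J}|\Gamma f|^2d\nu\lesssim a_J^2$. Thus
$$
n(\lambda,\Gamma f)\lesssim\sum_J\min\{1,a_J^2/\lambda^2\}\lesssim\sum_{k\ge0}4^{-k}n(2^{-k}\lambda,a),
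$$
and \eqref{eq:hardy} gives $\|\Gamma f\|_{q,s}\lesssim\|a\|_{q,s}$.

For the converse let $f$ be real and let $m_P$ be a median of $f$ on $P$. Put $b_P:=|P|^\alpha\max_{P'}|m_P-m_{P'}|$, where $P'$ is the parent of $P$ or one of its two neighbors. Since $m_P\to f(x)$ for almost every $x$ as $P$ shrinks to $x$, telescoping gives $a\lesssim Sb$.

If $b_P>\lambda$, there are sets $E\subset P$ and $E'\subset P'$, each of measure at least $\frac12|P|$, with $|f(x)-f(y)|>\lambda|P|^{-\alpha}$ on $E\times E'$. The part of $E\times E'$ where $\frac18|P|\le|x-y|\le2|P|$ has $\nu$-measure at least $\frac1{32}$, and $|\Gamma f|>8^{-\alpha}\lambda$ there. A given point $(x,y)$ is used by at most five intervals $P$. Hence $n(\lambda,b)\lesssim n(8^{-\alpha}\lambda,\Gamma f)$, and the converse follows.

(iii) If $g$ is a compactly supported step function, then only boundedly many $a_J(g)$ are nonzero at each scale, and $a_J(g)\lesssim_g\min\{|J|^\alpha,|J|^{\alpha-\frac12}\}$. So
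\begin{equation}\label{eq:step}
C_g\in\Lc_r\quad\text{for all}\ r>0 .
\end{equation}
By scaling, all the operators $C_{h_J}$ are unitarily equivalent. If $c\in\ell_1$, then $f=\sum c_Jh_J$ converges in $L_{1/\alpha}$, and $C_f=\sum c_JC_{h_J}$. Thus $\|C_f\|_r\lesssim\|c\|_r$ for $r\le1$, and interpolation gives $\|C_f\|_{q,s}\lesssim\|c\|_{q,s}$ for $q<1$.

Conversely, if $C_f\in\Lc_{q,s}$, then $f\in L_{1/\alpha}$ is the sum of its Haar series. The coefficients
$$
c_J=c_J(f)=|J|^{\alpha-1}\Big(\int_{J_+}f-\int_{J_-}f\Big)
$$
satisfy $|c_J|\le a_J$, and (i) applies.
\end{proof}

Theorem \ref{endpoint} (i) is the case $(q,s)=(p,\infty)$ of parts (i) and (ii).

\section{Proof of Theorem \ref{endpoint} {\rm (ii)} and {\rm (iii)}}\label{sec:weyl}

Here $d=1$ and $p=\frac1{1+\alpha}$, so that $\alpha p=1-p$. By Theorem \ref{scale}, the map $f\mapsto c(f)$ is an isomorphism of $X$ onto $\ell_{p,\infty}(\Dc)$. In particular, $X$ is complete and satisfies the analogue of \eqref{eq:pconvex}.

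\subsection{Derivatives and approximation}
Let $X'$ be the set of $f\in X$ that have a derivative in measure. We will use the evident bound
\begin{equation}\label{eq:dq}
\int_J|\partial_\tau f|^2\lesssim t^{-1-2\alpha}a_J^2,\qquad\tfrac t2\le|\tau|\le t=|J|.
\end{equation}

\begin{lem}\label{deriv}
$X'$ is a closed subspace of $X$, and $2\|f'\|_p^p\le\|f\|_X^p$ for $f\in X'$.
\end{lem}

\begin{proof}
By \eqref{eq:dq} and Chebyshev's inequality,
$$
|\{|\partial_\tau f|>\lambda\}|\lesssim t\sum_{|J|=t}\min\{1,(\lambda t^{1+\alpha})^{-2}a_J^2\}\lesssim\lambda^{-p}\|f\|_X^p
$$
uniformly in $\tau$. This implies that $X'$ is closed. Next, the substitution $y=x+\lambda^p\tau$ gives
$$
\lambda^p\nu(\{|\Gamma f|>\lambda\})=\int_\R\big|\{x:|\tau|^{1+\alpha}|\partial_{\lambda^p\tau}f(x)|>1\}\big|\,\frac{d\tau}{\tau^2}.
$$
By Fatou's lemma, the lower limit as $\lambda\to0$ is at least $2\int|f'|^p$.
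\end{proof}

Let $g_J(x):=(x-x_J)\one_J(x)$. Let $\mathcal P$ be the linear span of all $g_J$ and $\one_J$ with $J\in\Dc$.

\begin{lem}\label{bv}
$\Xr$ is the closure of $\mathcal P$ in $X$. It contains every compactly supported function of bounded variation.
\end{lem}

\begin{proof}
First, if $g$ vanishes outside an interval of length $L$ and has total variation $V$, then
\begin{equation}\label{eq:bv}
\|g\|_X\lesssim L^\alpha V.
\end{equation}
Indeed, $|c_J(g)|$ is at most $|J|^\alpha$ times the variation of $g$ inside $J$. So at a scale $t\le L$, at most $\min\{t^\alpha V/\lambda,3L/t\}$ coefficients exceed $\lambda$. The sum of these numbers over dyadic $t$ is $\lesssim(L^\alpha V/\lambda)^p$. At a scale $t>L$ there are at most two nonzero coefficients, each bounded by $t^{\alpha-1}LV$. This proves \eqref{eq:bv}.

Convolution with an even mollifier of width $\rho$ changes $g\in\mathcal P$ only within distance $\rho$ of its breakpoints, and by a function of uniformly bounded variation. By \eqref{eq:bv}, $\mathcal P\subset\Xr$.

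Now let $g$ be compactly supported and of bounded variation. Let $G$ be a finite linear combination of the $\one_J$, and put $\omega:=|dg-G\,dx|$. For small dyadic $t$, let $g^t\in\mathcal P$ have slope $G$ and the same mean as $g$ on each $J$ of length $t$. Then $(g-g^t)\one_J$ has variation at most $3\omega(J)$. By \eqref{eq:bv} and \eqref{eq:pconvex},
$$
\|g-g^t\|_X^p\lesssim\int\sum_{|J|=t}\Big(\frac{\omega(J)}t\Big)^p\one_J\,dx\ \longrightarrow\ \|g'-G\|_p^p\qquad(t\to0).
$$
The convergence holds because the integrands converge almost everywhere, live on a fixed bounded set, and are bounded in $L_{1/p}$. The limit can be made arbitrarily small. So $g$ lies in the closure of $\mathcal P$, and this applies in particular to $g\in C_c^\infty(\R)$.
\end{proof}

\subsection{The regular part}
Let $J_0:=[0,1)$ and $e_j(x):=e^{2\pi ijx}\one_{J_0}(x)$ for $j\in\mathbb Z$.

\begin{lem}\label{regular}
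There is an operator $T_0=\sum_j\tau_j\langle\cdot,e_j\rangle e_j$, with $|\tau_j|\sim\alpha(2\pi|j|)^{-1-\alpha}$ as $|j|\to\infty$, such that $C_{g_{J_0}}-T_0\in\Lc_r$ for all $r>0$. Moreover, every $g\in\Xr$ belongs to $X'$ and satisfies
$$
\oN(C_g)=\uN(C_g)=\kappa^p\|g'\|_p^p .
$$
\end{lem}

\begin{proof}
Call an operator negligible if it lies in every $\Lc_r$. By \eqref{eq:step}, the operator $M_{1-\one_{J_0}}IM_{\one_{J_0}}=M_{1-\one_{J_0}}C_{\one_{J_0}}$ and its adjoint are negligible. So, up to a negligible term, $C_{g_{J_0}}$ is the operator on $L_2(J_0)$ with kernel $k(x-y)$, where $k(z):=-\gamma z|z|^{\alpha-1}$.

Take $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to one near $0$. Let $T_0$ have the periodic kernel $\sum_{|m|\le1}(\chi k)(x-y+m)$ on $J_0\times J_0$. Smooth kernels on a square are negligible, so $\chi k$ may be replaced by $k$ in each of the three terms. After a translation, the terms with $m=\pm1$ then become $[M_{\one_{J_0}}IM_{\one_{J_0\mp1}},M_x]$, which are negligible as well. Hence $C_{g_{J_0}}-T_0$ is negligible.

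The Fourier multiplier corresponding to $k$ is $i\alpha\,{\rm sgn}(\xi)|\xi|^{-1-\alpha}$. The one corresponding to $\chi k$ differs from it by a term that decays rapidly at infinity. This gives the asymptotics of $\tau_j$, and thus $\lambda^pn(\lambda,T_0)\to\alpha^p/\pi=\kappa^p$.

Any $g\in\mathcal P$ is a step function plus a finite sum $\sum m_ig_{J_i}$ with disjoint $J_i$. Up to a negligible term, $C_g$ is then an orthogonal sum of copies of $m_i|J_i|^{1+\alpha}T_0$. This proves the formula on $\mathcal P$. It extends to $\Xr$ by Lemmas \ref{deriv} and \ref{bv} and Theorem \ref{endpoint} (i).
\end{proof}

\subsection{Asymptotic orthogonality}

\begin{prop}\label{orth}
If $u\in X'$, $u'=0$ and $g\in\Xr$, then $C_uC_g\in(\Lc_{p/2,\infty})_0$.
\end{prop}

\begin{proof}
The hypothesis on $u$ is invariant under translations and dilations. By H\"older's inequality, \eqref{eq:step} and Lemmas \ref{bv} and \ref{regular}, it therefore suffices to treat $C_uT_0$. Write $u=\sum c_Jh_J$, normalized so that $n(\lambda,c)\le\lambda^{-p}$ for all $\lambda$. Let $\Pi_N$ be the orthogonal projection onto the span of $\{e_j:|j|\le N\}$.

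\emph{Step 1. For fixed $R,\theta>0$,}
\begin{equation}\label{eq:few}
\#\{J\subset[-R,R]:\ |J|\ge\theta/n,\ |c_J|>\theta n^{-\frac1p}\}=o(n)\qquad(n\to\infty).
\end{equation}
For any $L$, at most $4Rn/L$ of these intervals are longer than $L/n$, and the others occupy a bounded number of scales. So it suffices to show, for fixed $\theta'>0$, that only $o(1/t)$ intervals $J\subset[-R,R]$ of length $t$ have $|c_J|>\theta't^{1+\alpha}$ as $t\to0$.

Each such interval satisfies $\int_J|\partial_{t/2}u|>\theta't$, because $c_J=\frac12t^\alpha\int_{J_-}\partial_{t/2}u$. Discard the $O(L^{-p}/t)$ intervals with $a_J(u)>Lt^{1+\alpha}$, and let $E_t$ be the union of the remaining intervals of length $t$ in $[-R,R]$. By \eqref{eq:dq}, $\one_{E_t}\partial_{t/2}u$ is bounded in $L_2$. It tends to zero in measure, hence in $L_1$. So only $o(1/t)$ of the remaining intervals are counted. Since $L$ is arbitrary, \eqref{eq:few} follows.

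\emph{Step 2. Given $\rho>0$, there are $R,\theta_0>0$ such that for all $N\geq1$,}
\begin{equation}\label{eq:tiny}
\|C_{h_J}\Pi_N\|_1\le\rho\qquad\text{unless}\quad J\subset[-R,R]\ \text{and}\ |J|\ge\theta_0/N .
\end{equation}
Since $C_{h_J}$ is trace class, scaling provides an $L\geq1$, independent of $J$, such that
$$
\|C_{h_J}M_{1-\one_{LJ}}\|_1\le\tfrac\rho2,\qquad\|C_{h_J}M_{\one_E}\|_1\le\rho\quad\text{if}\ |E|\le|J|/L .
$$
As $\Pi_N=M_{\one_{J_0}}\Pi_N$, the bound in \eqref{eq:tiny} holds if $|J|\ge L$ or $LJ\cap J_0=\emptyset$. All other $J$ lie in a fixed interval $[-R,R]$. The bound also holds if $N|J|$ is small, because $\|M_{\one_{LJ}}\Pi_N\|_2^2\le(2N+1)L|J|$.

\emph{Step 3. For fixed $K\in\mathbb N$, we have $\mu(2n,C_u\Pi_{Kn})=o(n^{-\frac1p})$.} Fix $0<\theta<1$ and put $\rho:=\theta^{1+\frac1p}$. Split the Haar series as $u=u_1+u_2+u_3$, where
\begin{itemize}
\item $u_1$ collects the terms with $|c_J|\le\theta n^{-\frac1p}$;
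\item $u_2$ collects those with $\theta n^{-\frac1p}<|c_J|\le(\theta n)^{-\frac1p}$ and $\|C_{h_J}\Pi_{Kn}\|_1\le\rho$;
\item $u_3$ is the rest.
\end{itemize}
The sum $u_2$ has at most $\theta^{-p}n$ terms. By \eqref{eq:few} and \eqref{eq:tiny}, $u_3$ has at most $\theta n+o(n)$ terms. Hence, for large $n$,
$$
\|C_{u_1}\|_1+\|C_{u_2}\Pi_{Kn}\|_1\lesssim\theta^{1-p}n^{1-\frac1p},\qquad\|C_{u_3}\|_{p/2}\lesssim(\theta n)^{\frac1p}.
$$
Therefore $\limsup_nn^{\frac1p}\mu(2n,C_u\Pi_{Kn})\lesssim\theta^{1-p}+\theta^{\frac1p}$, and we let $\theta\to0$.

\emph{Step 4.} We have
$$
C_uT_0=C_uT_0\Pi_n+C_u\Pi_{Kn}T_0(1-\Pi_n)+C_uT_0(1-\Pi_{Kn}).
$$
The first term has rank at most $2n+1$, and $\|T_0(1-\Pi_N)\|_\infty\lesssim N^{-\frac1p}$. By Step 3, $\limsup_nn^{\frac2p}\mu(5n+1,C_uT_0)\lesssim K^{-\frac1p}$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint} {\rm (ii)}]
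Let $f\in X'$. By Lemma \ref{deriv}, $f'\in L_p$. Approximating $f'$ by dyadic step functions and telescoping, we write $f'=\sum m_i\one_{J_i}$ with $\sum|m_i|^p|J_i|<\infty$. Since $\|g_J\|_X^p\approx|J|$, the series $g:=\sum m_ig_{J_i}$ converges in $X$. Thus $g\in\Xr$, and $u:=f-g$ satisfies $u'=0$ by Lemma \ref{deriv}.

Put $A:=C_u$ and $B:=C_g$. By Proposition \ref{orth}, $A^*B$ and $AB^*$ lie in $(\Lc_{p/2,\infty})_0$. We now argue as in \cite{PY}. For the row operator $Z=(A\ \,B)$, both
$$
Z^*Z-(A\oplus B)^*(A\oplus B)\qquad\text{and}\qquad ZZ^*-(A+B)(A+B)^*
$$
lie in $(\Lc_{p/2,\infty})_0$. Hence $A+B$ and $A\oplus B$ have the same $\oN$ and the same $\uN$. By Lemma \ref{regular},
\begin{equation}\label{eq:add}
\oN(C_f)=\kappa^p\|f'\|_p^p+\oN(C_u),\qquad\uN(C_f)=\kappa^p\|f'\|_p^p+\uN(C_u).
\end{equation}

It remains to compare $\oN(C_u)$ with $D:=\inf_{v\in\Xr}\|f-v\|_X^p$. For $v\in\Xr$, the same argument applied to $f-v=(g-v)+u$ gives
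$$
\oN(C_u)\le\oN(C_{f-v})\lesssim\|f-v\|_X^p .
$$
Conversely, let $v$ be $g$ plus the finitely many terms of the Haar series of $u$ with $|c_J(u)|>\lambda$, and let $\lambda\to0$. By Proposition \ref{lower}, we obtain $D\lesssim\oN(c(u))\le\oN(a(u))\lesssim\oN(C_u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint} {\rm (iii)}]
The first two assertions follow from part (ii) and Lemmas \ref{bv} and \ref{regular}. For the example, let $n_0:=0$ and $n_k:=2^{2^k}$ for $k\ge1$, and put
$$
f:=\sum_{k\ge1}n_k^{-\frac1p}\sum_{n_{k-1}<j\le n_k}h_{[2^{-j-1},2^{-j})}.
$$
The coefficients lie in $\ell_{p,\infty}$ and have $\oN>0$. So $f\in X$, and $\oN(C_f)>0$ by Proposition \ref{lower}. The function $f$ is locally constant off a countable closed set, so $f'=0$ almost everywhere.

Split $f=f_1+f_2$ according to whether $j\le n_k$ or $j>n_k$. Then $\|C_{f_1}\|_{p/2}\lesssim n_k^{1/p}$ and $\|C_{f_2}\|_1\lesssim n_{k+1}^{1-1/p}$. For $m=n_k^{3/2}$ this gives $\mu(2m,C_f)=o(m^{-1/p})$ as $k\to\infty$. Hence $\uN(C_f)=0$.
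\end{proof}

\section{Proof of Theorem \ref{bounded}}\label{sec:bdd}

Let $d\ge1$, $0<\alpha<d$ and $\|C_f\|_\infty\le1$. By Lemma \ref{median}, $a_Q\lesssim1$. So $|f_Q-f_R|\lesssim\ell(Q)^{-\alpha}$ whenever $R$ is the parent or a neighbor of $Q$. The means over the ancestors of $Q$ therefore converge to a constant $c$ independent of $Q$, and $|f_Q-c|\lesssim\ell(Q)^{-\alpha}$. Subtracting $c$, we may assume that
\begin{equation}\label{eq:morrey}
\int_{3Q}|f|^2\lesssim\ell(Q)^{d-2\alpha},\qquad Q\in\Dc .
\end{equation}

\begin{proof}[Proof of Theorem \ref{bounded} {\rm (iii)}]
If $\alpha>\frac d2$, then \eqref{eq:morrey} forces $f=0$. If $\alpha=\frac d2$, it gives $f\in L_2$. For $\phi\in C_c^\infty$ we then have $I(f\phi)=C_f\phi+fI\phi\in L_2$. As in \cite[Lemma 3.3]{FSZ}, $I(f\phi)(x)=\gamma|x|^{-\frac d2}(\int f\phi+o(1))$ at infinity. So $\int f\phi=0$ for all $\phi$, and $f=0$.
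\end{proof}

Now let $\alpha<\frac d2$, let $f$ be real, and put $d\sigma:=f^2dx$. Fix $Q\in\Dc$. For dyadic $P\subset Q$ and $x\in Q$ define
$$
y_P:=\ell(P)^{2\alpha-d}\sigma(3P\cap Q),\qquad W(P):=\sum_{P\subset R\subset Q}y_R,\qquad W(x):=\sum_{x\in R\subset Q}y_R .
$$
By \eqref{eq:morrey}, $y_P\lesssim1$.

\begin{lem}\label{half}
There is $t_0=t_0(d,\alpha)$ such that $\sigma(\{x\in Q:W(x)>t_0\})\le\frac12\sigma(Q)$.
\end{lem}

\begin{proof}
All cubes below are dyadic subcubes of $Q$. Summing a geometric series, we get $\sum_{R\subset P}y_R|R|\lesssim y_P|P|$. Expanding the square and using this twice, together with $y_R\lesssim1$, gives
\begin{equation}\label{eq:jn}
\int_P(W(x)-W(P))^2\,dx\lesssim y_P|P| .
\end{equation}
Let $\hat P$ be the parent of $P$, with the convention $\hat Q:=Q$. If $P'\subset3P$ has the same size as $P$, then $3P'\subset3\hat P$. Applying this also to the ancestors, we find
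\begin{equation}\label{eq:nb}
y_{P'}\le2^dy_{\hat P},\qquad W(P')\le2^{d+1}W(P).
\end{equation}
For large $t$ put
$$
F:=\{x\in Q:W(x)\le t\},\qquad E:=\{x\in Q:W(x)>2^{d+2}t\}.
$$

Let $x\in F$ and $x\in P$. By \eqref{eq:jn} and \eqref{eq:nb}, $|E\cap3P|\lesssim t^{-2}y_{\hat P}|P|$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:small}
I(|f|\one_E)(x)\lesssim\sum_{P\ni x}\ell(P)^{\alpha-d}\int_{E\cap3P}|f|\lesssim t^{-1}\sum_{P\ni x}y_{\hat P}\lesssim1,\qquad x\in F.
\end{equation}

Next let $\mathcal T:=\{P:W(P)\le t/2\}$ and
$$
\phi:=\sum_{P\in\mathcal T}\ell(P)^{-\alpha}y_P\one_{P\cap F}.
$$
Take $t$ so large that all $y_P\le t/4$ and, by \eqref{eq:jn}, $|P\cap F|\ge\frac12|P|$ for all $P\in\mathcal T$. Then
$$
I\phi\gtrsim\sum_{P\in\mathcal T}y_P\one_P\ge\tfrac t4\qquad\text{on}\ E .
$$
Moreover,
$$
\|\phi\|_2^2\le2\sum_{R\in\mathcal T}\ell(R)^{-\alpha}y_R\sum_{P\subset R}\ell(P)^\alpha\sigma(3P\cap Q)\lesssim\int_Q\sum_{R\in\mathcal T}y_R\one_{3R}\,d\sigma\lesssim t\,\sigma(Q).
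$$
In the last step we used \eqref{eq:nb}, which bounds the integrand at $x$ by a constant times the sum of $y_{\hat P}$ over the cubes $P\ni x$ with $W(P)\le2^dt$.

For a finite partial sum $\phi'$ of $\phi$, which is bounded and vanishes outside $F$, we have by \eqref{eq:small}
$$
\int_EI\phi'\,d\sigma=\int f\phi'\,I(f\one_E)-\langle C_f\phi',f\one_E\rangle\lesssim\|\phi\|_2\,\sigma(Q)^{\frac12}.
$$
By monotone convergence, $t\,\sigma(E)\lesssim t^{\frac12}\sigma(Q)$. It remains to fix $t$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded} {\rm (i)}]
Sufficiency is clear, since $C_f=IM_{f-c}-M_{f-c}I$. For necessity we keep the normalizations above and put $z_P:=\ell(P)^{2\alpha-d}\sigma(P)$. Let $U_Q$ be the sum of $z_P\one_P$ over the first $m$ generations of subcubes of $Q$. Let $K_m<\infty$ be the best constant in $\int U_Q\,d\sigma\le K_m\sigma(Q)$, $Q\in\Dc$.

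Consider the maximal cubes $R$ in these generations with $\sum_{R\subset P\subset Q}z_P>t_0$. Since $z_P\le y_P$, Lemma \ref{half} gives $\sum_R\sigma(R)\le\frac12\sigma(Q)$. Also $U_Q\le t_0+\sum_RU_R$. Hence $K_m\le t_0+\frac12K_m$, and letting $m\to\infty$ yields the Carleson condition
$$
\sum_{P\subset Q}\ell(P)^{2\alpha-d}\sigma(P)^2\le2t_0\,\sigma(Q).
$$
This is a dyadic form of the testing condition of \cite{KS}, and we conclude in the usual way. For $d\omega=|f\psi|\,dx$ with $\psi\in L_2$, we have Wolff's inequality (see \cite{AH})
\begin{align*}
\|I\omega\|_2^2&\approx\iint\frac{d\omega(x)\,d\omega(y)}{|x-y|^{d-2\alpha}}\\
&\lesssim\sum_P\ell(P)^{2\alpha-d}\omega(P)\omega(3P)\lesssim\sum_P\ell(P)^{2\alpha-d}\omega(P)^2.
\end{align*}
Apply the dyadic Carleson embedding theorem in $L_2(\sigma)$ to the function $|\psi/f|$. It shows that the last sum is $\lesssim\|\psi\|_2^2$. Thus $\|M_fI\|_\infty=\|IM_f\|_\infty\lesssim1$.
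\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded} {\rm (ii)}]
Again only necessity needs proof. Let $C_f$ be compact, with $f$ normalized as in \eqref{eq:morrey}. Let $\Phi$ be a Schwartz function with mean one whose Fourier transform is constant near $0$, and put $\Phi_t:=t^{-d}\Phi(\cdot/t)$. With $T_z$ denoting translations, we have as in \cite[Lemma 8.2]{FSZ}
$$
C_{f*\Phi_t}=\int\Phi_t(z)\,T_zC_fT_z^*\,dz .
$$
This converges in norm to $C_f$ as $t\to0$ and to $0$ as $t\to\infty$. Indeed, it suffices to check both limits with $C_f$ replaced by $\langle\cdot,\psi\rangle\phi$, where $\phi,\psi\in C_c(\R^d)$. The first is then clear, and the second follows from the bound $\|\Phi_t\|_\infty\|\phi\|_1\|\psi\|_1$.

The function $g:=f*(\Phi_{1/R}-\Phi_R)$ also satisfies \eqref{eq:morrey}. So part (i) gives $\|M_{f-g}I\|_\infty\lesssim\|C_{f-g}\|_\infty\to0$ as $R\to\infty$. It remains to show that $M_gI$ is compact.

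The function $g$ is bounded and Lipschitz, its spectrum lies in $\{|\xi|\ge2\rho\}$ for some $\rho>0$, and $C_g$ is compact. Any locally uniform limit $g_\infty$ of translates $g(\cdot+z_n)$ with $|z_n|\to\infty$ therefore has $C_{g_\infty}=0$. Thus $g_\infty$ is constant, and it vanishes because its spectrum avoids $0$. By the Arzel\`a--Ascoli theorem, $g$ tends to zero at infinity.

Let $\Pi$ be the Fourier projection onto $\{|\xi|\le\rho\}$. Then $M_g\Pi$ and $M_gI(1-\Pi)$ are compact. Since $\Pi M_g\Pi=0$, so is $M_gI\Pi=I(1-\Pi)M_g\Pi-C_g\Pi$.
\end{proof}

\end{document}
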